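\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\fk{{\mathfrak k}}
\newcommand\tG{{\widetilde G}}
\newcommand\tS{{\widetilde S}}
\newcommand\id{\operatorname{id}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Ind{\operatorname{Ind}}

\title{Extension of equivariant vector bundles by local sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion constructed globally generated equivariant vector bundles on the
wonderful compactification of any adjoint symmetric space $G/K$ of
minimal rank. We give a short proof of his theorem, in which these
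bundles are trivialized by evaluation along explicit local sections.
The number of sections needed is found by computing an Euler
characteristic on the flag variety of $G$. This replaces the theory of
multiplicity-free subvarieties.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex semisimple adjoint group, $K$ the fixed point
subgroup of an involution $\theta$, and $X$ the wonderful
compactification of $G/K$. Given a $G$-module $V$ and a quotient
$K$-module $M$, the associated bundle $\cL_{G/K}(M)$ is a quotient of
the trivial bundle with fiber $V$. Does it extend to a quotient bundle
on the whole of $X$?

\medskip

The search for such extensions goes back to a problem of Kostant,
which Kato \cite{Ka05} solved for group compactifications. Brion
\cite{Br04} then treated the spaces of {\it minimal rank}, those with
$\rk(G/K)=\rk(G)-\rk(K)$. His result reads as follows. We write $\tG$
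for the simply connected cover of $G$ and $\fk$ for the Lie algebra of
$K$; highest weights refer to a $\theta$-stable Borel subgroup of $G$
and to its intersection with $K$.

\begin{theorem}[Brion]\label{main}
Assume that $G/K$ has minimal rank, and let $M$ be a simple
$K$-module.

\noindent
(i) There exist a simple $\tG$-module $V$ and a $\fk$-linear
surjection $V\to M$ that matches the highest weight lines.

\noindent
(ii) For any such surjection, the homogeneous quotient of
$V\otimes\cO_{G/K}$ with fiber $M$ extends uniquely to an equivariant
vector bundle on $X$ generated by $V$, and $V$ is the space of all
global sections of this bundle. When $V$ is a $G$-module, this is a
$G$-equivariant extension of $\cL_{G/K}(M)$.
\end{theorem}

In \cite[Thm.1]{Br04}, assertion (i) is written with $G$ in place of
$\tG$. An example in 2.2 shows that the cover is needed.

\medskip

The extension is constructed in \cite{Br04} as a direct image. The
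flag variety $F$ of $K$ lies in the flag variety $\cB$ of $G$, and its
translates form a family over $G/K$. Let $\pi:Z\to X$ be the closure
of this family in $\cB\times X$. For a dominant weight $\lambda$, pull
back the line bundle $\cL(\lambda)$ from $\cB$ to $Z$, and push it
forward to a sheaf $\Phi(\lambda)$ on $X$. The difficulty is to prove
that $\Phi(\lambda)$ is locally free.

For this, Brion shows that the fiber $Y$ of $Z\to\cB$ is
multiplicity-free, by using the combinatorics of Borel orbits. He
then invokes his theorem that multiplicity-free subvarieties are
normal and Cohen--Macaulay \cite{Br01,Br03}. It follows that $\pi$ is
flat with reduced fibers, and cohomology and base change applies. We
know of no proof along other lines; see \cite{La26} for a recent
treatment of the singularities of multiplicity-free subvarieties.

\medskip

Our proof of Theorem \ref{main} uses neither the flatness of $\pi$,
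nor the singularities of $Z$, nor the classification of Borel orbits.
Let $z$ be a suitable point of the closed orbit of $X$, fixed by a
Borel subgroup $B'$. Each torus fixed point $w\in F$ gives an obvious
section of $\pi$ near $z$. Translating these sections by $B'$, we get
local sections through a dense set of points of
$$
\Sigma:=\bigcup_w \overline{B'w},
$$
a union of Schubert varieties. Now $F$ and $\Sigma$ have the same
class in the Grothendieck group of $\cB$: they meet the same opposite
Schubert varieties, each time with Euler characteristic $1$. Hence
$\dim\Gamma(\Sigma,\cL(\lambda))$ equals the rank $d$ of
$\Phi(\lambda)$. So evaluation along $d$ well chosen sections maps
$\Phi(\lambda)$ onto a sum of $d$ line bundles near $z$. As
$\Phi(\lambda)$ is torsion-free, this map is an isomorphism.

\medskip

In the group case, $F$ is a diagonal. The equality of classes is then
due to Brion and Polo \cite{BrPo00}, and Brion and Lakshmibai
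\cite[Sec.3]{BrLa03} proved it by pairing with Schubert classes; we
extend the latter method. In general, equalities of this kind have
been obtained as consequences of Brion's flat degenerations, see
\cite{Br01,Kn09}. The local sections allow us to argue in the reverse
direction.

\medskip

Section 1 compares $F$ with $\Sigma$, and Section 2 completes the
proof of Theorem \ref{main}. In Section 3 we deduce the stronger form
\cite[Thm.4]{Br04} of that theorem, which holds in characteristic
$\ne 2$. It also describes the sections of $\Phi(\lambda)$ over $Y$,
the span of the classes $[\Phi(\lambda)]$ and, in characteristic $0$,
the higher cohomology. Singularities enter only for this last point,
through a short induction borrowed from \cite{Br01}. No result of
\cite{Br01,Br03,Br04} is assumed.

\section{The closed orbit in the flag variety}

\subsection{}

We work over an algebraically closed field $k$ of characteristic
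$\ne2$. Varieties are integral. Fibers, preimages and intersections
are taken as schemes, and unions carry their reduced structure. The
Grothendieck ring of a nonsingular variety $N$ is denoted by $K_0(N)$.

Let $G$ be a semisimple adjoint group with an involution $\theta$, and
let $K=G^\theta$. We recall some general facts, for which see
\cite[Sec.2]{Sp85}. The fixed point scheme of $\theta$ in a smooth
$\theta$-stable subgroup is smooth, and $K$ is reductive. There exist
a $\theta$-stable Borel subgroup $B$ and a $\theta$-stable maximal
torus $T\subset B$. The identity components of $T_K:=T\cap K$ and
$B_K:=B\cap K$ are a maximal torus and a Borel subgroup of $K$. Let
$B^+\supset T$ be the Borel subgroup opposite to $B$; its roots are
called positive. We put $\cB:=G/B$, with base point $b_0$, and
$$
F:=Kb_0\cong K/B_K.
$$

Let $A$ be the largest subtorus of $T$ that is {\it split}, i.e., on
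which $\theta$ acts by inversion; it has dimension $\rk(G)-\rk(K)$.
{\it We assume throughout that $G/K$ has minimal rank.} This means
that $A$ is a maximal split torus of $G$. Then the derived subgroup of
$L:=C_G(A)$ is contained in $K$. Choose a one-parameter subgroup
$\gamma$ of $A$ with centralizer $L$. Let $P=LP_u$ be the parabolic
subgroup such that the roots of $P_u$ are those positive on $\gamma$.
Then $\theta(P)$ is opposite to $P$.

The wonderful compactification $X$ is a nonsingular projective
$G$-variety with finitely many orbits. Its open orbit is $Gx_0=G/K$,
and it has a unique closed orbit. Its local structure is the following
(\cite{DePr83,DeSp99}; see \cite[1.3]{BrJo08} for a summary).

\smallskip

\noindent
{\bf (W)} The orbit $Ax_0=Tx_0$ is dense in a locally closed
$T$-stable affine space $C\subset X$ such that the map
$P_u\times C\to X$, $(u,c)\mapsto uc$, is an open immersion. The
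origin $z$ of $C$ lies in the closed orbit and is fixed by
$\theta(P)$. Moreover, $\lim_{t\to0}\gamma(t)c=z$ for all $c\in C$.

\smallskip

Since $Gz$ is the only closed orbit, {\it the $G$-translates of any
neighborhood of $z$ cover $X$}. We fix opposite Borel subgroups
$$
B'\subset\theta(P),\qquad B''\subset P
$$
containing $T$. Thus $B'$ fixes $z$, while $B''x_0$ is open in $X$.

The next lemma collects elementary facts, most of which also appear in
\cite[Lem.5]{Br04}. We denote by $e_\alpha$ a root vector for the root
$\alpha$.

\begin{lemma}\label{basic}
(i) $T_K$ is a torus, and contains a one-parameter subgroup $\eta$
which is regular and dominant for $G$.

\noindent
(ii) If $\theta(\alpha)=\alpha$, then $\theta(e_\alpha)=e_\alpha$.

\noindent
(iii) $K$ is connected, and $F$ is its only closed orbit in $\cB$.

\noindent
(iv) The group $H:=B''\cap K$ is smooth and connected.
\end{lemma}

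\begin{proof}
(i) The simple roots form a basis of the character group of $T$, and
$\theta$ permutes them. So the character group of $T_K$ is free, with
basis indexed by the $\theta$-orbits of simple roots. Take for $\eta$
the sum of the positive coroots.

(ii) Such a root is trivial on $A$, and hence is a root of
$[L,L]\subset K$.

(iii) The group $B_K$ is connected, since conjugation by $\eta$
contracts it to $T_K$. A Borel subgroup of $G$ containing $B_K$
contains $\eta$, and hence $T$. So its Lie algebra is $T$-stable and
contains $e_\alpha+\theta(e_\alpha)$ for all $\alpha<0$. By (ii), it
contains all these $e_\alpha$. Thus $b_0$ is the only $B_K$-fixed
point of $\cB$, and every closed orbit of $K^0$ contains it. In
particular $Kb_0=K^0b_0$, so that $K=K^0B_K=K^0$.

(iv) We have $B''\cap\theta(B'')=B''\cap L=TU_L$, where $U_L$ is a
maximal unipotent subgroup of $[L,L]$. Taking fixed points gives
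$H=T_KU_L$.
\end{proof}

As $F$ is closed in $\cB$, the orbit $Y_0:=Bx_0\cong B/B_K$ is closed
in $G/K$. Let $Y$ be its closure in $X$. We view
$$
Z:=G\times^BY
$$
as a closed subvariety of $\cB\times X$ via $(g,y)\mapsto(gb_0,gy)$,
with projections $f:Z\to\cB$ and $\pi:Z\to X$. The map $f$ is a
locally trivial fibration with fiber $Y$. Moreover,
$$
Z_0:=\pi^{-1}(G/K)=G\times^BY_0\cong G/B_K\cong G\times^KF.
$$

\subsection{}

Let $\Lambda^+$ be the set of dominant weights of $\tG$. Each
$\lambda\in\Lambda^+$ defines a globally generated $\tG$-linearized
line bundle $\cL(\lambda)$ on $\cB$, which is $G$-linearized if
$\lambda$ is a character of $T$. We put
$V(\lambda):=\Gamma(\cB,\cL(\lambda))$.

For $w$ in the finite set $\cB^T=\cB^\eta$, we have the Schubert
variety $S_w:=\overline{B'w}$ and the opposite Schubert variety
$S^w:=\overline{B''w}$. Recall that $v\in S_w$ if and only if
$w\in S^v$. We will use three classical results, valid for all flag
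varieties in all characteristics.

\smallskip

\noindent
{\bf (S1)} The intersection of two unions of Schubert varieties is
reduced. If $\Sigma'$ is such a union (for example, $\cB$ itself) and
$\lambda\in\Lambda^+$, then
$V(\lambda)\to\Gamma(\Sigma',\cL(\lambda))$ is onto, and
$H^i(\Sigma',\cL(\lambda))=0$ for $i\ge1$. See \cite{Ra87}.

\smallskip

\noindent
{\bf (S2)} The classes $[\cO_{S_w}]$ form a basis of $K_0(\cB)$, and
so do the $[\cO_{S^v}]$. The integer
$\chi([\cO_{S_w}]\cdot[\cO_{S^v}])$ is $1$ if $v\in S_w$, and $0$
otherwise. In particular, the pairing $\chi(a\cdot b)$ is
nondegenerate. See \cite[Sec.3]{BrLa03}.

\smallskip

\noindent
{\bf (S3)} Each $S^v$ has a $B''$-equivariant Bott--Samelson
resolution $\varphi:\tS\to S^v$, with
$R\varphi_*\cO_{\tS}=\cO_{S^v}$. The nonsingular projective variety
$\tS$ embeds equivariantly in a power of $\cB$, so that $\tS^\eta$ is
finite. See \cite[2.2, 3.4]{BrKu05}.

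\smallskip

We also need the following well-known consequence of the fixed point
formula.

\begin{lemma}\label{euler}
If the multiplicative group acts on a nonsingular projective variety
$N$ with finitely many fixed points, then $\chi(\cO_N)=1$.
\end{lemma}

\begin{proof}
Let $a_{xj}\ne0$ be the weights of the tangent space at a fixed point
$x$. By \cite{Ni74}, the formal character of
$\sum_i(-1)^iH^i(N,\cO_N)$ is
$$
\sum_x\prod_j(1-t^{-a_{xj}})^{-1}.
$$
This Laurent polynomial is bounded at $0$ and at $\infty$, hence
constant. Letting $t\to\infty$, we see that it counts the points $x$
with all $a_{xj}>0$. These correspond to the open cells of the
Bia{\l}ynicki-Birula decomposition \cite{BB73}, and there is exactly
one such cell.
\end{proof}

\subsection{}

We can now compare $F$ with a union of Schubert varieties. Put
$$
E:=F\cap\cB^T,\qquad \Sigma:=\bigcup_{w\in E}S_w.
$$

\begin{proposition}\label{class}
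We have $[\cO_F]=[\cO_\Sigma]$ in $K_0(\cB)$.
\end{proposition}

\begin{proof}
By (S2), it is enough to show that both classes have the same pairing
with $[\cO_{S^v}]$, for each $v\in\cB^T$. This results from the three
steps below.

\smallskip

\noindent
{\it Step 1.} $F$ meets $S^v$ if and only if $v\in\Sigma$.

The set $F\cap S^v$ is complete and stable under $\eta$. So it is
nonempty exactly when it contains some $w\in E$, that is, when
$v\in S_w$ for some $w\in E$.

\smallskip

\noindent
{\it Step 2.} $\chi([\cO_\Sigma]\cdot[\cO_{S^v}])$ is $1$ if
$v\in\Sigma$, and $0$ otherwise.

This holds for any union of Schubert varieties. For a single one, it
is (S2). The general case follows by induction on the number of
$T$-fixed points, since
$$
[\cO_{\Sigma_1\cup\Sigma_2}]=
[\cO_{\Sigma_1}]+[\cO_{\Sigma_2}]-[\cO_{\Sigma_1\cap\Sigma_2}]
$$
and $\Sigma_1\cap\Sigma_2$ is again a reduced union of Schubert
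varieties by (S1).

\smallskip

\noindent
{\it Step 3.} $\chi([\cO_F]\cdot[\cO_{S^v}])$ is $1$ if $F$ meets
$S^v$, and $0$ otherwise.

The second case is clear. In the first one, take $\varphi:\tS\to\cB$
as in (S3), and put $N:=\varphi^{-1}(F)\neq\emptyset$. We study $N$ as
is done for Richardson varieties in \cite[Lem.1]{BrLa03}. The fiber
product
$$
I:=\tS\times_{\cB}Z_0
$$
is a locally trivial fibration over $\tS$ with fiber $Y_0$, and hence
a nonsingular variety. The projection $I\to G/K$ is
$B''$-equivariant, with fiber $N$ at $x_0$. So the action map
$B''\times N\to I$ is a principal $H$-bundle over the preimage of the
open orbit $B''x_0\cong B''/H$. Since $H$ is smooth and connected, $N$
is nonsingular and irreducible. Its dimension is
$$
\dim(I)-\dim(G/K)=\dim(\tS)+\dim(F)-\dim(\cB).
$$
Therefore, a regular sequence of local equations of $F$ in $\cB$ pulls
back to a regular sequence on $\tS$, and $\varphi^*[\cO_F]=[\cO_N]$.
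By (S3), the projection formula and Lemma \ref{euler} applied to
$\eta$, we get
$$
\chi([\cO_F]\cdot[\cO_{S^v}])=\chi(\varphi^*[\cO_F])=\chi(\cO_N)=1,
$$
as required.
\end{proof}

\section{Local trivializations}

\subsection{}

Following \cite{Br04}, we attach to $\lambda\in\Lambda^+$ the coherent
sheaf
$$
\Phi(\lambda):=\pi_*f^*\cL(\lambda)
$$
on $X$. It is linearized for $\tG$, and for $G$ if $\lambda$ is a
character of $T$. It is torsion-free, because $Z$ is a variety
dominating $X$. Since $Z_0=G\times^KF$, its restriction to $G/K$ is
the homogeneous vector bundle with fiber $\Gamma(F,\cL(\lambda))$ at
$x_0$. Finally, $f_*\cO_Z=\cO_\cB$ as $Y$ is a complete variety, so
that
$$
\Gamma(X,\Phi(\lambda))=V(\lambda).
$$

\begin{theorem}\label{free}
For every $\lambda\in\Lambda^+$, the sheaf $\Phi(\lambda)$ is locally
free and generated by $V(\lambda)$.
\end{theorem}

\begin{proof}
By equivariance, we need only prove this near $z$. Write $\cL$ for
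$\cL(\lambda)$, and let $d=\dim\Gamma(F,\cL)$ be the rank of
$\Phi(\lambda)$.

\smallskip

\noindent
{\it Step 1.} For any $y\in B'E$, there is a section $\sigma$ of $\pi$
over a neighborhood of $z$, such that $\sigma(z)=(y,z)$.

Let $w\in E$. Then $Z$ contains $a(w,x_0)=(w,ax_0)$ for all $a\in A$,
and hence it contains $\{w\}\times C$. By (W), the formula
$$
\sigma_w(uc):=(uw,uc)\qquad(u\in P_u,\ c\in C)
$$
defines a section over the open set $P_uC$, with $\sigma_w(z)=(w,z)$.
If $y=bw$ with $b\in B'$, then $x\mapsto b\,\sigma_w(b^{-1}x)$ is the
desired section, since $bz=z$.

\smallskip

\noindent
{\it Step 2.} There exist $y_1,\ldots,y_d\in B'E$ such that the
evaluation map $V(\lambda)\to\bigoplus_i\cL|_{y_i}$ is onto.

By Proposition \ref{class}, and (S1) applied to $\Sigma$ and to the
flag variety $F$, we have
$$
\dim\Gamma(\Sigma,\cL)=\chi(\Sigma,\cL)=\chi(F,\cL)=d.
$$
The set $B'E$ is dense in the reduced scheme $\Sigma$, so no nonzero
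element of $\Gamma(\Sigma,\cL)$ vanishes on it. Hence
$\Gamma(\Sigma,\cL)\cong\bigoplus_i\cL|_{y_i}$ for some $d$ points
$y_i$ of this set. Finally, $V(\lambda)$ maps onto
$\Gamma(\Sigma,\cL)$ by (S1).

\smallskip

\noindent
{\it Step 3.} Conclusion.

Choose sections $\sigma_i$ through the points $(y_i,z)$. On a
neighborhood of $z$, pulling back along them gives morphisms
$$
V(\lambda)\otimes\cO_X\longrightarrow\Phi(\lambda)
\stackrel{\varepsilon}{\longrightarrow}
\bigoplus_{i=1}^d\sigma_i^*f^*\cL.
$$
The composite is onto at $z$ by Step 2, and hence near $z$. There,
$\varepsilon$ is a surjection between sheaves of rank $d$, whose
source is torsion-free. So $\varepsilon$ is an isomorphism, and the
first arrow is onto.
\end{proof}

\subsection{}

We now let $k$ be the field of complex numbers, and translate Theorem
\ref{free} into the language of modules.

\begin{proof}[Proof of Theorem \ref{main}]
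(i) By Lemma \ref{basic} (ii), the root vectors of $\fk$ are the
$e_\alpha+\theta(e_\alpha)$, where $\alpha$ runs over all roots of
$G$. So the simple roots of $K$ are the restrictions $\bar\alpha$ of
the simple roots $\alpha$ of $G$. If $\theta(\alpha)\ne\alpha$, then
these two simple roots are orthogonal: otherwise
$[e_\alpha,\theta(e_\alpha)]$ would be a root vector negated by
$\theta$, against Lemma \ref{basic} (ii). Hence the coroot
$\bar\alpha^\vee$ is the sum of the coroots in the $\theta$-orbit of
$\alpha^\vee$.

Let $\mu$ be the highest weight of $M$. Choose one simple root
$\alpha$ in each $\theta$-orbit, with fundamental weight
$\omega_\alpha$. Then
$\lambda:=\sum\langle\mu,\bar\alpha^\vee\rangle\,\omega_\alpha$ is
dominant and restricts to $\mu$. For any $\lambda$ with these two
properties, the Borel--Weil theorem says that $V(\lambda)$ is simple
and that $\Gamma(F,\cL(\lambda))\cong M$. A highest weight vector of
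$V(\lambda)$ does not vanish at $b_0$, since $B^+b_0$ is open in
$\cB$. So the restriction map $V(\lambda)\to M$ matches the highest
weight lines; in particular, it is onto.

(ii) If $V\to M$ is as in (i), then $V=V(\lambda)$ where $\lambda$
restricts to $\mu$. All other weights of $V$ take smaller values than
$\lambda$ on $\eta$, so that $M$ occurs only once in $V$. Thus our
surjection is a scalar multiple of the restriction map, and
$\Phi(\lambda)$ is the required extension by 2.1. Any two extensions
generated by $V$ define morphisms from $X$ to a Grassmannian of
quotients of $V$. These agree on $G/K$, and hence everywhere.
\end{proof}

\noindent
{\it Example.} Let $G=PSO_{2n}$ and $K=SO_{2n-1}$ with $n\ge3$, and
let $M=k^{2n-1}$. A dominant weight $(a_1,\ldots,a_n)$ satisfies
$a_1\ge\cdots\ge a_{n-1}\ge|a_n|$, and restricts to
$(a_1,\ldots,a_{n-1})$. So the only possible $V$ is $k^{2n}$, which is
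not a $G$-module. Here $X=\bP^{2n-1}$, and $\Phi(\lambda)$ is the
universal quotient bundle.

\medskip

When $V$ is not a $G$-module, Schur's lemma shows that
$\Phi(\lambda)|_{G/K}$ is the twist of $\cL_{G/K}(M)$ by a line
bundle. The latter extends to a $\tG$-linearized line bundle on the
nonsingular variety $X$. So $\cL_{G/K}(M)$ itself extends to a
$G$-equivariant vector bundle in all cases.

\section{Closures of Borel orbits}

\subsection{}

We return to an arbitrary characteristic $\ne2$. Let $Y'$ be a closed
$B$-stable subvariety of $X$, and consider
$Z':=G\times^BY'\subset\cB\times X$ with its projections $f'$, $\pi'$.
Call $Y'$ {\it admissible} if $\pi'$ is flat and its fiber $Z'_z$ is
reduced. This fiber is $B'$-stable, hence a union of Schubert
varieties. So (S1) and the theorem on cohomology and base change
\cite[Thm.III.12.11]{Ha77} give the following near $z$, and then
everywhere by equivariance.

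\smallskip

\noindent
$(*)$ If $Y'$ is admissible and $\lambda\in\Lambda^+$, then
$R^i\pi'_*f'^*\cL(\lambda)=0$ for $i\ge1$. The sheaf
$\pi'_*f'^*\cL(\lambda)$ is locally free and generated by
$V(\lambda)$, and its formation commutes with base change.

\begin{lemma}\label{flat}
$Y$ is admissible, and $Z_z=\Sigma$.
\end{lemma}

\begin{proof}
Take $\lambda$ such that $\cL(\lambda)$ is very ample. All the sheaves
$\Phi(n\lambda)$, $n\geq 0$, are locally free, so $\pi$ is flat (see
the proof of \cite[Thm.III.9.9]{Ha77}). Thus $Z_z$ has the Hilbert
polynomial of $F$, which is that of $\Sigma$ by Proposition
\ref{class}. But $Z_z$ contains $\Sigma$, by Step 1 of the proof of
Theorem \ref{free}. So they are equal.
\end{proof}

For a minimal parabolic subgroup $Q\supsetneq B$, we denote by
$q:\cB\to G/Q$ the natural $\bP^1$-bundle, and we put
$p:=q\times\id_X$. Observe that $p^{-1}(p(Z'))=G\times^BQY'$.

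\begin{lemma}\label{raise}
If $Y'$ is admissible, then so is $QY'$, and
$Rp_*\cO_{Z'}=\cO_{p(Z')}$.
\end{lemma}

\begin{proof}
Let $\cM$ be an ample line bundle on $G/Q$, and let $n\gg0$. By Serre
vanishing, the direct image on $X$ of $(R^ip_*\cO_{Z'})\otimes\cM^n$
is $R^i\pi'_*f'^*q^*\cM^n$, to which $(*)$ applies. For $i\ge1$ this
sheaf is zero, whence $R^ip_*\cO_{Z'}=0$. For $i=0$ it is generated by
$\Gamma(G/Q,\cM^n)$, so that $\cO_{G/Q\times X}\to p_*\cO_{Z'}$ is
onto. In other words, $p_*\cO_{Z'}=\cO_D$, where $D:=p(Z')$. The same
direct image is locally free, so that $D$ is flat over $X$. Taking its
fiber at $z$, we find that
$$
\Gamma(D_z,\cM^n)\longrightarrow\Gamma(Z'_z,q^*\cM^n)
$$
is bijective. Since $Z'_z$ is reduced, this forces the nilradical of
$D_z$ to vanish. Flatness and reducedness of the fiber pass to the
$\bP^1$-bundle $p^{-1}(D)$.
\end{proof}

\subsection{}

The next lemma serves only for the vanishing of higher cohomology. Its
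proof is the descending induction of \cite{Br01}; compare also
\cite[Sec.3]{La26}.

\begin{lemma}\label{rat}
In characteristic $0$, every admissible $Y'$ has rational
singularities.
\end{lemma}

\begin{proof}
We prove the equivalent assertion for $Z'$, by descending induction on
the dimension. We may assume that $Y'\ne X$. Let $\nu$ be a resolution
of $Z'$, let $\cC$ be the cone of $\cO_{Z'}\to R\nu_*\cO$, and let
$\cH$ be the direct sum of the cohomology sheaves of $\cC$. The
support $N$ of $\cH$ is the locus of non-rational singularities, and
hence is $G$-stable. Suppose that it is nonempty, and let $N_1$ be a
component of maximal dimension. We claim that $N_1$ is a union of
fibers of $p$, for every $Q$.

If $QY'=Y'$, this holds because $Z'$ is a $\bP^1$-bundle over $p(Z')$.
Otherwise, $Z'\to p(Z')$ is generically finite, and hence birational
by Lemma \ref{raise}. Further, $p(Z')$ has rational singularities by
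the induction assumption for $QY'$. With Lemma \ref{raise}, this gives
$Rp_*\cC=0$. The spectral sequence computing $Rp_*\cC$ has only two
nonzero columns, as the fibers of $p$ are curves; so $p_*\cH=0$. If
$N_1$ were not a union of fibers, we would have
$\dim p(N_1)=\dim(N)$. Then $N$ would be finite over the generic point
of $p(N_1)$, and $p_*\cH$ would be nonzero at that point. This proves
the claim.

Since the subgroups $Q$ generate $G$, it follows that
$N_1=\cB\times X'$ for a closed $G$-stable subset $X'$, which must
contain $z$. Thus $Z'_z=\cB$. By flatness $Z'=\cB\times X$, contrary
to our assumption.
\end{proof}

\subsection{}

We recall two facts on the $B$-orbits in an arbitrary symmetric space.
They are finite in number, and each of them contains a point $gx_0$
with $g\theta(g)^{-1}\in N_G(T)$; see \cite[Thm.4.2]{Sp85}. Each orbit
closure is of the form $Q_n\cdots Q_1O$, where $O$ is a closed orbit
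and the $Q_i$ are minimal parabolic subgroups; see
\cite[Sec.4]{RiSp90}.

In our case $O=Y_0$, by Lemma \ref{basic} (iii). Hence {\it the
closures in $X$ of the $B$-orbits of $G/K$ are exactly the varieties
$Q_n\cdots Q_1Y$}. They are closures of Bia{\l}ynicki-Birula cells, as
shown by De Concini and Springer \cite{DeSp85}; we check this directly
in the next proof.

\begin{lemma}\label{indep}
The classes of the structure sheaves of these orbit closures are part
of a basis of $K_0(X)$.
\end{lemma}

\begin{proof}
The set $X^T$ is finite, since $X$ has finitely many $G$-orbits.
Choose a one-parameter subgroup $\delta$ of $T$ which is positive on
the roots of $B$, takes distinct values on distinct roots, and has
fixed point set $X^T$. Its attracting cells are $B$-stable and pave
$X$ by affine spaces. So the structure sheaves of their closures give
a basis of $K_0(X)$.

Consider an orbit $Bx$, where $x=gx_0$ and
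$g\theta(g)^{-1}\in N_G(T)$. The conjugate $\theta_x$ of $\theta$ by
$g$ stabilizes $T$. The $\theta_x$-split part of $T$ has dimension at
least $\rk(G)-\rk(K)$, so it is a maximal split torus. Its
one-parameter subgroup $\delta-\theta_x(\delta)$ is orthogonal only to
the roots fixed by $\theta_x$. Thus (W) applies to $\theta_x$, the
base point $x$ and this one-parameter subgroup; we keep the notation
$P_u$, $C$, $z$ for the resulting data. As $\delta+\theta_x(\delta)$
acts trivially on $C$, the subgroup $\delta$ contracts $C$ to $z$. So
the attracting cell of $z$ is $(P_u\cap B)C$. It contains $Bx$, and
its dense subset $(P_u\cap B)Tx$ lies in $Bx$. Hence this cell has the
same closure as $Bx$.
\end{proof}

\subsection{}

We can now prove \cite[Thm.4]{Br04} in full.

\begin{theorem}\label{full}
Let $G/K$ be an adjoint symmetric space of minimal rank in
characteristic $\neq 2$, and let $\lambda\in\Lambda^+$.

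\noindent
(i) $\Phi(\lambda)$ is a globally generated equivariant vector bundle,
and
$$
V(\lambda)=\Gamma(X,\Phi(\lambda))\longrightarrow
\Gamma(Y,\Phi(\lambda)|_Y)
$$
is bijective. If $\lambda$ is a character of $T$ with restriction
$\mu$ to $T_K$, then $V(\lambda)=\Ind_B^G(\lambda)$, and
$\Phi(\lambda)$ is a $G$-linearized extension of
$\cL_{G/K}(\Ind_{B_K}^K(\mu))$.

\noindent
(ii) As $\lambda$ runs over $\Lambda^+$, or just over the dominant
characters of $T$, the classes $[\Phi(\lambda)]$ span a subspace of
$K_0(X)_\bQ$ with basis the $[\cO_{\overline O}]$, where $O$ runs over
the $B$-orbits in $G/K$ and closures are taken in $X$.

\noindent
(iii) In characteristic $0$, we have $H^i(X,\Phi(\lambda))=0$ for
$i\ge1$.
\end{theorem}

\begin{proof}
(i) In view of 2.1, only the restriction to $Y$ remains. For this we
specialize the argument of \cite[Prop.1, Prop.3]{Br04}. The scheme
$Z_Y:=\pi^{-1}(Y)$ is flat over $Y$ by Lemma \ref{flat}, and its part
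over $Y_0$ is the variety $B\times^{B_K}F$. So $Z_Y$ is a variety.

The projection $h:Z_Y\to\cB$ is proper and $B$-equivariant, and its
image contains $F$. Let $b^+\in\cB$ be the point fixed by $B^+$. Its
$K$-orbit is closed since $B^+$ is $\theta$-stable; so $b^+\in F$ by
Lemma \ref{basic} (iii). The unipotent radical $U$ of $B$ maps
isomorphically onto the open cell $Ub^+$, whence
$h^{-1}(Ub^+)\cong U\times h^{-1}(b^+)$. In particular, $h^{-1}(b^+)$
is a complete variety. Thus the coherent sheaf of domains
$h_*\cO_{Z_Y}$ equals $\cO_\cB$ over $Ub^+$, and hence everywhere as
$\cB$ is normal. By $(*)$, we obtain
$$
\Gamma(Y,\Phi(\lambda)|_Y)=\Gamma(Z_Y,h^*\cL(\lambda))=V(\lambda).
$$

(ii) For admissible $Y'$, define $\Phi_{Y'}:K_0(\cB)\to K_0(X)$ by
$\Phi_{Y'}(c):=\pi'_*f'^*c$. Then
$\Phi_Y[\cL(\lambda)]=[\Phi(\lambda)]$ by $(*)$. The space
$K_0(\cB)_\bQ$ is spanned by classes of line bundles, and these depend
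polynomially on the weight, as the Chern character shows. So any
Zariski dense set of weights suffices to span it. Therefore, the
subspace in question is the image of $\Phi_Y$ over $\bQ$.

Let $D_Q:=q^*q_*$ be the Demazure operator on $K_0(\cB)$. By Lemma
\ref{raise}, $p^*p_*[\cO_{Z'}]$ is the class of the structure sheaf of
$G\times^BQY'$ in $K_0(\cB\times X)$. The projection formula then
yields
$$
\Phi_{Y'}\circ D_Q=\Phi_{QY'}.
$$
Also, $\Phi_{Y'}[\cO_{b_0}]=[\cO_{Y'}]$, since $f'$ is flat with fiber
$Y'$ at $b_0$. Hence
$$
\Phi_Y(D_{Q_1}\cdots D_{Q_n}[\cO_{b_0}])=[\cO_{Q_n\cdots Q_1Y}].
$$
The classes $D_{Q_1}\cdots D_{Q_n}[\cO_{b_0}]$ are the Schubert
classes \cite{Dem74}, which generate $K_0(\cB)$. So the image of
$\Phi_Y$ is generated by the $[\cO_{\overline O}]$, and these are
independent by Lemma \ref{indep}.

(iii) The variety $Y$ is rational, since the connected solvable group
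$B$ has a dense orbit in it. It has rational singularities by Lemma
\ref{rat}. So $H^j(Y,\cO_Y)=0$ for $j\ge1$, as for any nonsingular
projective rational variety; that is, $Rf_*\cO_Z=\cO_\cB$. Together
with $(*)$ and (S1), this gives
$$
H^i(X,\Phi(\lambda))=H^i(Z,f^*\cL(\lambda))=H^i(\cB,\cL(\lambda))=0
$$
for all $i\geq 1$.
\end{proof}

\subsection{}

We end with two remarks on the scope of the method.

\smallskip

\noindent
(i) The proof of Theorem \ref{free} relies on a single torus $T$
containing both a maximal torus of $K$ and a maximal split torus. The
first makes the fixed points of $F$ detect the opposite Schubert
varieties that meet $F$; the second turns the same points into
sections of $\pi$. The existence of such a torus is precisely the
minimal rank assumption.

\smallskip

\noindent
(ii) We do not recover the results of \cite[Sec.1, Sec.2]{Br04} on
arbitrary multiplicity-free subvarieties, which also apply to some
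symmetric spaces that are not of minimal rank. Nor do we show that the
fibers of $\pi$ are Cohen--Macaulay, a property that is not needed for
Theorem \ref{full}.

\end{document}
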